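\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The M\"obius function of the double affine Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the homotopy type, and hence the M\"obius function, of every interval in the double affine Bruhat order. The order is neither Eulerian nor shellable, and the Deodhar inequality conjectured for it by Muthiah and Orr is false.
\end{abstract}

\maketitle

\section{The Theorem}

Let $W$ denote the Weyl group of a Kac--Moody root datum with coweight lattice $Y$. We assume that the simple roots $\alpha_i$ are linearly independent, and likewise the simple coroots $\alpha_i^\vee$. All roots in this paper are real. We write elements of $Y\rtimes W$ as $x=\pi^\nu w$ and put $\nu_x=\nu$. Let $W^+$ be the semigroup of those $x$ for which $\nu_x$ is $W$-conjugate to a dominant coweight, which we denote $\lambda_x$. Coweights are compared in the dominance order.

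Let $\eps>0$ be an infinitesimal, and let $\pi^\nu w$ act on $Y\otimes\R(\eps)$ by $p\mapsto wp+\nu$. A {\it wall} $H$ is the zero set of a function $\beta+m$, with $\beta$ a root and $m\in\Z$, and $s_H\in Y\rtimes W$ is the reflection in $H$. The {\it base alcove} $A$ consists of the points $-\eps\rho$, where $\rho\in Y\otimes\R$ is regular and dominant. We draw an arrow $x\to s_Hx$ if $H$ does not separate $A$ from $xA$. The arrows between elements of $W^+$ generate the {\it Bruhat order} of Braverman, Kazhdan and Patnaik \cite{BKP}.

Muthiah \cite{Mu1} showed that this is a partial order. It is graded by
$$
\ell(x)=2\hgt(\lambda_x)+\#\{\beta\in I_w\mid \beta(\nu)\geq0\}-\#\{\beta\in I_w\mid\beta(\nu)<0\},
$$
where $x=\pi^\nu w$, $I_w=\{\beta>0\mid w^{-1}\beta<0\}$, and $\hgt$ is linear with $\hgt(\alpha_i^\vee)=1$. This was proved by Muthiah and Orr \cite{MO} in affine type $ADE$, and by Philippe \cite{Ph} in general. The intervals are finite, by Welch \cite{We} in affine type $ADE$, and by H\'ebert and Philippe \cite{HP1} in general. Topological statements about an open interval $(x,y)$ refer to its order complex, which has dimension $\ell(y)-\ell(x)-2$.

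When the root datum is of untwisted affine type, the order is called the {\it double affine Bruhat order}. In this case let $c$ be the canonical central element of the coroot lattice, and consider two conditions on a pair $x\leq y$:
\begin{itemize}
\item[(L)] $\pi^cx\leq wy$ for some $w\in W$;
\item[(R)] $\pi^cx\leq yw$ for some $w\in W$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $x<y$ in the double affine Bruhat order, and let $n=\ell(y)-\ell(x)$.
\begin{enumerate}
\item If neither {\rm(L)} nor {\rm(R)} holds, then $(x,y)$ is a shellable $(n-2)$-sphere.
\item If exactly one holds, then $(x,y)$ is a shellable $(n-2)$-ball.
\item If both hold and $\lambda_x+2c\not\leq\lambda_y$, then $(x,y)$ is homotopy equivalent to $S^{n-3}$.
\item If both hold and $\lambda_x+2c\leq\lambda_y$, then $(x,y)$ is contractible.
\end{enumerate}
In these four cases the M\"obius function $\mu(x,y)$ equals $(-1)^n$, $0$, $(-1)^{n-1}$ and $0$.
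\end{theorem}

In particular, an interval is Cohen--Macaulay if and only if none of its subintervals falls under case (3). This case occurs in every untwisted affine type: take $y=\pi^\lambda$ and $x=\pi^{\lambda-c}$ with $\lambda$ dominant and sufficiently regular. The following picture shows the same interval for $\widehat{SL}_2$ when $\alpha_0(\lambda)=1$ and $\alpha_1(\lambda)=0$.

\begin{center}
\begin{tikzpicture}[xscale=1.1,yscale=1.05]
\node (x) at (0,0) {$x$};
\node (a0) at (-1.2,1) {$xs_0$};
\node (a1) at (1.2,1) {$xs_1$};
\node (b1) at (-2.6,2) {$xs_1s_0$};
\node (b2) at (0,2) {$s_1s_0y$};
\node (b3) at (2.6,2) {$xs_0s_1$};
\node (c1) at (-1.3,3) {$s_0y$};
\node (c2) at (1.3,3) {$s_1s_0s_1y$};
\node (y) at (0,4) {$y$};
\draw (x)--(a0) (x)--(a1) (a0)--(b1) (a0)--(b2) (a0)--(b3) (a1)--(b1) (a1)--(b3);
\draw (b1)--(c1) (b2)--(c1) (b2)--(c2) (b3)--(c2) (c1)--(y) (c2)--(y);
\end{tikzpicture}
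\end{center}
Here $(x,y)$ is homotopy equivalent to a circle, $(xs_1,y)$ is disconnected, and $[x,s_1s_0y]$ is a chain. We call an interval of length two with only three elements a {\it defect}. Defects are the only obstruction to the Eulerian property, in any type.

\begin{theorem}\label{thm:general}
For any Kac--Moody root datum, an interval of length two in $W^+$ has three or four elements. An interval is Eulerian if and only if it contains no defect, and it is then shellable. Defects exist if and only if $W$ is infinite.
\end{theorem}

For a Coxeter group, every Bruhat interval is Eulerian by Verma \cite{Ve} and shellable by Bj\"orner and Wachs \cite{BW}. In the last section of \cite{MO}, Muthiah and Orr ask for shellability results for $W^+$. They also conjecture Deodhar's inequality: for $x\leq z\leq y$, at least $\ell(y)-\ell(x)$ reflections $r$ satisfy $x\leq zr\leq y$. If $[x,y]$ is a defect and $z=x$, there is only one such reflection. So the conjecture fails whenever $W$ is infinite.

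Muthiah \cite{Mu2} had noticed irregular behavior of the induced order on $W^+/W$. There is also work on $R$-polynomials for $W^+$ \cite{Mu2,HP2}, and a bar operation on the corresponding Hecke algebra was constructed in \cite{DLM}. We know of no earlier determination of the M\"obius function for an infinite $W$. Outside untwisted affine type, we do not determine the homotopy types of all intervals; Lemma \ref{lem:shell} is as far as we go.

Our approach comes from Lam's proof that the uncrossing order on matchings is Eulerian \cite{La}. Lam carries Verma's argument over to a poset that is not a Coxeter group, using a lifting property to push an interval, one simple reflection at a time, towards an extreme element. In $W^+$ this induction never ends, because the cosets $Wy$ have no minimal element. We let it run until the defects line up into an order-preserving shift $z\mapsto z^-$, from which the homotopy type can be read off. The other ingredient is the deletion labeling of \cite{BW}, with folded paths in place of reduced words. Folded paths were related to chains in $W^+$ in \cite{Mu2,HP2}.

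\section{Folded paths and defects}

In this section the root datum is arbitrary. Suppose that $x\to y=s_Hx$ with $y\in W^+$. Let $\beta+m$ be the equation of $H$ that is positive on $A$, so that $m\geq0$. Then
\begin{equation}\label{eq:segment}
\nu_x=\nu_y+j\beta^\vee=s_\beta\nu_y-m\beta^\vee,\qquad\text{where } j=-\beta(\nu_y)-m\geq0.
\end{equation}
Thus $\nu_x$ lies between $\nu_y$ and $s_\beta\nu_y$, so $x\in W^+$ and $\lambda_x\leq\lambda_y$. The length formula of \cite[Section 3]{MO}, stated in terms of walls, is
\begin{equation}\label{eq:MO}
\ell(y)-\ell(x)=\#\{\text{walls separating $A$ from $yA$ and $s_HA$, but not from $xA$}\}.
\end{equation}

Given $y=\pi^\nu w$, consider the segment from $a=-\eps\rho$ to $a'=y(-\eps\rho')$, parametrized by times in $[0,1]\subset\R(\eps)$. We choose $\rho,\rho'$ so that it never meets two walls at the same time. This is possible because there are countably many walls, and for nonparallel $f=\beta+m$ and $f'=\beta'+m'$ the coefficient of $\eps^2$ in $f(a)f'(a')-f'(a)f(a')$ is $\beta(\rho)\beta'(w\rho')-\beta'(\rho)\beta(w\rho')$.

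To {\it delete} a crossing of a wall $H$ is to reflect in $H$ everything that comes after that crossing. A {\it path} is obtained from a segment as above by finitely many deletions. A path meets each wall finitely often, and at each meeting it either crosses or bounces. A path {\it to $z$} is one that ends in $zA$, and it is {\it reduced} if it crosses no wall twice. A reduced path to $z$ crosses exactly the walls that separate $A$ from $zA$.

\begin{lemma}\label{lem:delete}
Suppose $\gamma$ is a reduced path to $y$ and $x=s_Hy\lessdot y$. Then deleting the crossing of $H$ gives a reduced path to $x$.
\end{lemma}
\begin{proof}
Let $\tau$ be the time of the crossing. If the new path crosses a wall $J$ twice, then $J\neq H$, the path $\gamma$ crosses $J$ before $\tau$, and $s_H\gamma$ crosses $J$ after $\tau$. So $J$ separates $A$ from $yA$ but not from $xA$. Since $s_H\gamma$ crosses $J$ only once, $s_HA$ is on the same side of $J$ as $\gamma(\tau)$. Thus both $H$ and $J$ are counted in \eqref{eq:MO}, whereas $\ell(y)-\ell(x)=1$.
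\end{proof}

Fix a reduced path $\gamma$ to $y$. Going down a maximal chain of $[x,y]$, we delete one crossing for each cover, and label the cover by the time of that crossing. The chain is {\it ascending} or {\it descending} if its labels, read from the top, increase or decrease.

Inversion preserves the arrows on $Y\rtimes W$. If $\gamma$ is a path to $z$, then $z^{-1}\gamma$ run backwards is a path to $z^{-1}$, and this operation commutes with deletion. So our arguments apply equally to the poset $(W^+)^{-1}$. Inversion exchanges ascending with descending, and left with right.

\begin{lemma}\label{lem:greedy}
Suppose $x=x_0\lessdot\cdots\lessdot x_n=y$ is descending. Then $x_j=s_{H_j}x_{j-1}$, where $H_j$ is the first wall crossed by $\gamma$ that does not separate $A$ from $x_{j-1}A$, and $\gamma$ crosses $H_1,\ldots,H_n$ in this order. In particular, $[x,y]$ has at most one descending chain, and at most one ascending chain.
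\end{lemma}
\begin{proof}
Let $\tau_j$ be the label of $x_{j-1}\lessdot x_j$, so that $\tau_1<\cdots<\tau_n$. The paths to $x_j$ and to $x_{j-1}$ agree with $\gamma$ up to time $\tau_j$. So $x_j=s_{H_j}x_{j-1}$, where $H_j$ is the wall crossed by $\gamma$ at $\tau_j$. This wall does not separate $A$ from $x_{j-1}A$. Every earlier wall does, being crossed by a reduced path to $x_{j-1}$. The statement on ascending chains follows by inversion.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose $[x,y]$ has length two. Then either it is a defect, or it has exactly two maximal chains, of which the lexicographically first is ascending and the other is descending. Whether the chain of a defect is ascending or descending does not depend on $\gamma$.
\end{lemma}
\begin{proof}
Choose a chain $y\gtrdot s_Hy\gtrdot s_{H'}s_Hy=x$. Let $\cP$ be the set of walls whose equations are linear combinations of those of $H$ and $H'$. If $H$ and $H'$ are parallel, then $xy^{-1}$ is a translation along their coroot. Otherwise its fixed space is $H\cap H'$. So $\cP$ does not depend on the chain.

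The reflections in the walls of $\cP$ generate a dihedral group; in the nonparallel case, pass to linear parts and use \cite[Section 3]{Dy}. We may therefore number these walls $H_j$, with $j$ in $\Z$ or a finite cyclic group, in the cyclic order in which they occur in the pencil of hyperplanes spanned by $H$ and $H'$. The reflection $s_{H_j}$ exchanges the neighbors $H_{j-1}$ and $H_{j+1}$, and $s_{H_j}s_{H_{j+1}}$ is independent of $j$. A {\it sector} is one of the open wedges or strips between two neighbors. When $\cP$ is infinite, a point may lie on no wall and in no sector.

Let $\Omega\subset\cP$ be the set of walls crossed by $\gamma$, ordered by time. Choose their equations to be positive on $A$. If $J<J'<J''$ in $\Omega$, then evaluating on $A$ and at the crossing of $J'$ shows that the equation of $J'$ is a positive combination of the other two. So $\Omega$ runs through the pencil in one direction. After crossing $J\in\Omega$ the path is in a sector, which it can leave only by crossing a neighbor of $J$. Hence every element of $\Omega$ that is not last is immediately followed by a neighbor, and $\Omega$ has a last element if and only if $yA$ lies in a sector. In the same way, every element that is not first is immediately preceded by a neighbor, and $\Omega$ has a first element if and only if $A$ lies in a sector.

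If $J$ is neither first nor last, then after its deletion the predecessor of $J$ is crossed twice. So by Lemma \ref{lem:delete}, a maximal chain of $[x,y]$ deletes an end of $\Omega$, and then an end of what remains. In particular there are at most two maximal chains. Conversely, after the deletion of an end no wall of $\cP$ is crossed twice. So two such deletions both go down in Bruhat order, and they give a maximal chain whenever they end at $x$.

Suppose $\Omega$ has both ends. If our chain deletes the two ends, then so does the chain that deletes them in the other order. Otherwise $|\Omega|\geq3$ and our chain deletes the first two or the last two elements. These two choices lead to the same element $x$, because $s_{H_j}s_{H_{j+1}}$ is independent of $j$. In either case there are two chains. The one that begins with the first element of $\Omega$ is ascending, and the other is descending.

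If $\Omega$ has no first element, there is one chain, and it is descending. If $\Omega$ has no last element, there is one chain, and it is ascending. We have seen that these conditions do not involve $\gamma$.
\end{proof}

We call a defect a {\it left defect} if its chain is descending, so that $A$ lies in no sector, and a {\it right defect} if its chain is ascending.

\begin{lemma}\label{lem:shell}
If $[x,y]$ contains no left defect, its lexicographically first maximal chain is ascending. If it contains no right defect, its lexicographically last maximal chain is descending. In either case $(x,y)$ is shellable. It is then a sphere if $[x,y]$ contains no defect, and a ball otherwise.
\end{lemma}
\begin{proof}
Suppose there is no left defect. By Lemma \ref{lem:two}, a maximal chain with a descent can be changed at that descent into a lexicographically earlier one. So the first chain is ascending, and by Lemma \ref{lem:greedy} no other chain is. This applies to every subinterval and every reduced path to its top. Thus the labeling is a CL-labeling, and $(x,y)$ is shellable \cite{BW}. By Lemma \ref{lem:two}, a face of codimension one lies in one or two facets. A shellable complex with this property is a sphere if the number is always two, and a ball otherwise \cite{DK}. If there is no right defect, reverse the order on the labels.
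\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
A defect is not Eulerian. In an interval without defects, all open subintervals are spheres by Lemma \ref{lem:shell}, so the interval is Eulerian. By Lemma \ref{lem:two}, only the last claim remains. If $W$ is finite, the sets $\Omega$ are finite and there are no defects.

If $W$ is infinite, there is a nonzero sum $\eta$ of simple coroots with $\alpha_i(\eta)\leq0$ for all $i$ \cite[Theorem 4.3]{Kac}. Whenever $\pi^\nu\in W^+$ and $\alpha_i(\nu)\geq2$, reflecting in the walls $\alpha_i=\alpha_i(\nu)-1$ and $\alpha_i=\alpha_i(\nu)-2$ shows that $\pi^{\nu-\alpha_i^\vee}<\pi^\nu$. So $x=\pi^{\lambda-\eta}<\pi^\lambda=y$ for $\lambda$ dominant and sufficiently regular. Since $-\eta$ is dominant, every wall separating $A$ from $yA$ also separates $A$ from $xA$. By Lemma \ref{lem:greedy} there is no descending chain, and by Lemma \ref{lem:shell} there is a right defect.
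\end{proof}

\section{The Proof}

We begin with the lifting property. Fix a simple reflection $s$, and write $z^\downarrow$ and $z^\uparrow$ for the smaller and the larger of $z$ and $sz$. Only one wall separates $A$ from $sA$, so $z^\downarrow\lessdot z^\uparrow$ by \eqref{eq:MO}.

\begin{lemma}\label{lem:lift}
The maps $z\mapsto z^\downarrow$ and $z\mapsto z^\uparrow$ are order-preserving, and so are their analogues for right multiplication by $s$.
\end{lemma}
\begin{proof}
Let $z\to z'=s_Hz$. If $s_H=s$, then $z$ and $z'$ have the same images. Otherwise $A$ and $sA$ lie on the same side of $H$, so $sz\to sz'$, and the claim follows. For right multiplication use inversion.
\end{proof}

The next lemma is the induction step of \cite{Ve,La}, with homotopy types in place of Euler characteristics. Compare the treatment of quasiparabolic sets in \cite{RV}.

\begin{lemma}\label{lem:step}
Suppose $x<y$, $sy<y$ and $x\neq sy$. If $sx>x$, then $(x,y)$ is homotopy equivalent to the suspension of $(x,sy)$. If $sx<x$, then $(x,y)$ is homotopy equivalent to $(sx,sy)$.
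\end{lemma}
\begin{proof}
Case 1: $sx>x$. By Lemma \ref{lem:lift}, $sx$ and $sy$ lie in $(x,y)$, and the inequalities $z\leq z^\uparrow\geq sx$ contract $(x,y)\setminus\{sy\}$. Restoring $sy$ attaches a cone along $(x,sy)$.

Case 2: $sx<x$. Let $P=(sx,y)\setminus\{x,sy\}$. By Lemma \ref{lem:lift},
$$
P^\downarrow\subset(sx,sy)\setminus\{x\}\subset P\qquad\text{and}\qquad P^\uparrow\subset(x,y)\setminus\{sy\}\subset P,
$$
and the retractions $z\mapsto z^\downarrow$ and $z\mapsto z^\uparrow$ show that these inclusions are homotopy equivalences. If $x\not<sy$ we are done. If $x<sy$, then both $(sx,sy)$ and $(x,y)$ are homotopy equivalent to $P$ with a cone attached along $(x,sy)$.
\end{proof}

Write $xW\leq yW$ if some element of $xW$ lies below some element of $yW$, and similarly for the cosets $Wx$ and $WxW$. The following lemma shows that these relations are transitive.

\begin{lemma}\label{lem:coset}
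If $xW\leq yW$, then every element of $xW$ lies below an element of $yW$, and every element of $yW$ lies above an element of $xW$. The same holds for the cosets $Wx$ and $WxW$.
\end{lemma}
\begin{proof}
Let $z\to s_Hz$. If $\nu_z\in H$, then $s_Hz\in zW$. Otherwise $zwA$ is on the same side of $H$ as $\nu_z$, so $zw\to s_Hzw$ for all $w\in W$. Apply this along a sequence of arrows, omitting those that stay in one coset. Inversion gives the claim for $Wx$, and the two claims together give it for $WxW$.
\end{proof}

From now on the root datum is of untwisted affine type. Let $\Phi_0$ be the finite root system, with Weyl group $W_0$ and highest root $\theta$. The roots are $\alpha+j\delta$ with $\alpha\in\Phi_0$ and $j\in\Z$, and $\alpha_0=\delta-\theta$. We have $(\alpha+j\delta)^\vee=\alpha^\vee+jr_\alpha c$, where $r_\alpha$ is a positive integer, equal to $1$ for long $\alpha$. The element $\pi^c$ is central and preserves every wall, so it acts by an automorphism of the Bruhat order. Conditions (L) and (R) say that $W\pi^cx\leq Wy$ and $\pi^cxW\leq yW$.

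Comparable elements have the same {\it level} $k=\delta(\nu_x)\geq0$. If $k=0$, then $\nu_y$ is $W$-invariant, and $x\leq y$ forces $\nu_x=\nu_y$ by \eqref{eq:segment}. So (L) and (R) fail. Only finitely many walls separate $A$ from $yA$, so there are no defects, and Theorem \ref{thm:main} follows from Lemma \ref{lem:shell}. We assume from now on that $k>0$.

For $\alpha\in\Phi_0$ let $t_\alpha=s_\alpha s_{\alpha+\delta}\in W$. Modulo $c$, it acts by $p\mapsto p+\delta(p)\alpha^\vee$. If $f=\alpha+j\delta+m$, then the product of the reflections in the walls $f=0$ and $f+\delta=0$ is
$$
s_fs_{f+\delta}=\pi^{-mr_\alpha c}\,t_\alpha=:\sigma_{\alpha,m},
$$
whatever the value of $j$. Let $\Sigma=\{\sigma_{\alpha,m}\mid\alpha\in\Phi_0,\ m\geq1\}$. This set is stable under conjugation by $W$.

\begin{lemma}\label{lem:sigma}
We have $\sigma z<z$ and $z\sigma<z$ for $\sigma\in\Sigma$ and $z\in W^+$ of positive level. If $[p,q]$ is a left defect then $p\in\Sigma q$, and if it is a right defect then $p\in q\Sigma$.
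\end{lemma}
\begin{proof}
Let $\sigma=\sigma_{\alpha,m}$. All the functions $f=\alpha+j\delta+m$ are positive on $A$. Choose $j$ so that $f+\delta<0<f+2\delta$ on $zA$. Since $f\circ s_{f+\delta}=-(f+2\delta)$, we have $\sigma z\to s_{f+\delta}z\to z$. Similarly, choosing $j$ so that $f<0<f-\delta$ on $z^{-1}A$ gives $\sigma^{-1}z^{-1}\to s_fz^{-1}\to z^{-1}$, and so $z\sigma<z$.

Let $[p,q]$ be a left defect, with $\cP$ as in Lemma \ref{lem:two}. As $A$ lies in no sector, $\cP$ is infinite and its walls are not parallel. Their equations can therefore be written $\alpha+m+j(\delta-h)$, where $\alpha\in\Phi_0$ and the rational numbers $m,h$ are fixed, and $j$ runs through a two-sided arithmetic progression. A point at which this sequence changes sign lies in a sector. The sequence changes sign on $A$ unless $h=0$ and $m\neq0$. So $\cP$ consists of the walls $\alpha+j\delta+m=0$ for $j\in\Z$, and after a change of sign $m\geq1$. The chain of $[p,q]$ deletes two neighbors, so $p=\sigma_{\alpha,m}^{\pm1}q$. The sign is $+$ because $p<q$. For a right defect, inversion gives $p\in q\Sigma^{\pm1}$, and again the sign is $+$.
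\end{proof}

Taking $\sigma=\pi^{-c}t_\theta$, we see that $zW\leq\pi^czW$ and $Wz\leq W\pi^cz$.

\begin{lemma}\label{lem:criterion}
Let $x\leq y$ and let $\gamma$ be any reduced path to $y$. The following are equivalent:
\begin{enumerate}
\item[(a)] condition {\rm(R)} fails;
\item[(b)] $[x,y]$ contains no right defect;
\item[(c)] $[x,y]$ has a descending chain.
\end{enumerate}
The same holds for {\rm(L)}, left defects and ascending chains.
\end{lemma}
\begin{proof}
If $[p,q]\subset[x,y]$ is a right defect, then $qW=\pi^{ec}pW$ for some $e\geq1$ by Lemma \ref{lem:sigma}. So $\pi^cxW\leq\pi^cpW\leq qW\leq yW$. Thus (a) implies (b), and (b) implies (c) by Lemma \ref{lem:shell}.

Assume (c). Let $e\geq0$ be maximal with $\pi^{ec}xW\leq yW$; it exists because this inequality forces $\lambda_x+ec\leq\lambda_y$. By Lemma \ref{lem:coset} there is $x'\in\pi^{ec}xW$ with $x'\leq y$. Condition (R) fails for $[x',y]$, so this interval also has a descending chain.

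Go up either of the two descending chains as time increases, and record only the coweight $\nu_z$ of the current element $z$. By Lemma \ref{lem:greedy} it obeys the following rule. When $\gamma$ crosses a wall, $\nu_z$ is reflected in the wall if it lies strictly on the side of $A$, and is unchanged otherwise. This rule commutes with translation by $c$, and each of the two coweights changes only finitely often. So their difference is always $ec$. Both end at $\nu_y$, and hence $e=0$. This proves (a). The last sentence follows by inversion.
\end{proof}

Let $\kappa(z)$ be the number of positive roots that are negative on $zA$. For $p\in zA$ we have
\begin{equation}\label{eq:kappa}
\kappa(z)=\sum_{\alpha\in\Phi_0^+}\bigl|\lfloor\alpha(p)/\delta(p)\rfloor\bigr|.
\end{equation}
Left multiplication by a simple reflection changes $\kappa$ by $\pm1$ and $\ell$ by $\mp1$. So $\ell+\kappa$ is constant on $Wz$.

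Call $z$ {\it deep} if $|\alpha(\nu_z)|>6k$ for all $\alpha\in\Phi_0$. Deep elements play the part of the superregular elements of \cite{LS}. Suppose $z$ is deep, and let $u\in W_0$ be such that the roots in $u\Phi_0^+$ are positive on $\nu_z$. Since $|\beta(\alpha^\vee)|\leq3$ for $\alpha,\beta\in\Phi_0$, formula \eqref{eq:kappa} gives $\kappa(t_\alpha^{\pm1}z)=\kappa(z)\pm2\hgt(u^{-1}\alpha^\vee)$. Therefore
$$
\ell(\sigma_{\alpha,m}^{\pm1}z)=\ell(z)\mp2\hgt\bigl((u^{-1}\alpha+m\delta)^\vee\bigr).
$$
For $m\geq1$ this height is positive, and it equals $1$ exactly when $u^{-1}\alpha+m\delta=\alpha_0$. So $\Sigma z$ has a unique longest element $z^-$, and $\Sigma^{-1}z$ has a unique shortest element $z^+$. They satisfy
$$
z^-<z<z^+,\qquad\ell(z^\pm)=\ell(z)\pm2,\qquad z^\pm\in W\pi^{\pm c}z.
$$

\begin{lemma}\label{lem:deep}
Suppose $x\leq y$ and all elements of $[x,y]$ are deep. Then {\rm(L)} is equivalent to $x\leq y^-$, and also to $x^+\leq y$.
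\end{lemma}
\begin{proof}
Let $z$ be deep, let $H$ be a wall, and let $\sigma$ belong to $\Sigma$ or to $\Sigma^{-1}$. We claim that for some $\sigma'$ in the same set, $\sigma z$ and $\sigma's_Hz$ are joined by an arrow in the same direction as $z$ and $s_Hz$. If $H$ does not separate $A$ from $\sigma^{-1}A$, take $\sigma'=\sigma$. Otherwise $H$ is the zero set of a root $\alpha+j\delta$ with $|j|\leq3$. This root has absolute value greater than $3k$ at $\nu_z$, and applying $\sigma$ changes the value by at most $3k$. So $zA$ and $\sigma zA$ lie on the same side of $H$, and we take $\sigma'=s_H\sigma s_H$.

Now let $z\lessdot z'$ both be deep. By the claim, $z^-<\sigma'z'$ for some $\sigma'\in\Sigma$. Then $\ell(\sigma'z')\geq\ell(z')-2$, so $\sigma'z'=(z')^-$. Likewise $(z')^+$ lies above an element of $\Sigma^{-1}z$, which must be $z^+$. Thus $z\mapsto z^-$ and $z\mapsto z^+$ are order-preserving on $[x,y]$.

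If (L) holds, then $[x,y]$ contains a left defect $[p,q]$ by Lemma \ref{lem:criterion}. By Lemma \ref{lem:sigma} we have $p=q^-$ and $q=p^+$. So $x\leq q^-\leq y^-$ and $x^+\leq p^+\leq y$. Conversely, either inequality gives $W\pi^cx\leq Wy$.
\end{proof}

Call $[x,y]$ {\it deep} if every $z$ with $xW\leq zW\leq yW$ is deep. We now run the induction.

\begin{lemma}\label{lem:push}
It suffices to prove cases {\rm(3)} and {\rm(4)} of Theorem \ref{thm:main} for deep intervals.
\end{lemma}
\begin{proof}
Suppose that (L) and (R) hold and that $sy<y$. The interval contains a defect, so $x\neq sy$. Replace $[x,y]$ by $[x^\downarrow,sy]$. This does not affect $\lambda_x$, $\lambda_y$ or (L). It preserves (R) as well: if $z\in\pi^cxW$ and $z\leq y$, then $z^\downarrow\in\pi^cx^\downarrow W$ and $z^\downarrow\leq sy$. By Lemma \ref{lem:step}, the theorem for the new interval implies the theorem for the old one. We show that finitely many such steps produce a deep interval.

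Choose $\eta$ in the coroot lattice of $\Phi_0$ so that every $\alpha\in\Phi_0$ has the same sign on $\eta$ as on $yA$. Let $t\in W$ be the element acting by $p\mapsto p+N\delta(p)\eta$ modulo $c$, where $N$ is large. By \eqref{eq:kappa}, $\kappa(ty)-\kappa(y)$ is the length of $t$. So the letters of a reduced word for $t$ successively lower $y$, and we arrive at an interval $[x',y']$ with $y'=ty$. Each step raises $\kappa$ by one at the top and by at most one at the bottom. Writing $O(1)$ for quantities bounded independently of $N$, we obtain
\begin{equation}\label{eq:bounds}
\kappa(x')\leq\kappa(y')+O(1),\qquad|\alpha(\nu_{y'})|\geq Nk\quad\text{for all }\alpha\in\Phi_0.
\end{equation}

For a fundamental weight $\omega$ of $\Phi_0$, viewed as a rational combination of the roots in $\Phi_0$, put $d_\omega(z)=\max_{u\in W_0}(u\omega)(\nu_z)$. Consider an arrow $z\to z'$, with $\beta,j,m$ as in \eqref{eq:segment}. If $m=0$, then $\beta=\alpha+i\delta$ with $i\leq0$, so $0\leq j=\beta(\nu_z)\leq\alpha(\nu_z)$. Modulo $c$, the coweight $\nu_{z'}$ then lies between $\nu_z$ and $s_\alpha\nu_z$, and so $d_\omega(z')\leq d_\omega(z)$. If $m\geq1$, then $d_\omega$ changes by at most a constant times $j$. For the standard invariant form, \eqref{eq:segment} gives
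$$
|\nu_{z'}|^2-|\nu_z|^2=jm\,|\beta^\vee|^2.
$$
So along any sequence of arrows from $x'W$ to $y'W$, the sum of the numbers $j$ over the arrows with $m\geq1$ is at most a constant times $|\lambda_y|^2-|\lambda_x|^2$. By Lemma \ref{lem:coset}, it follows that
$$
d_\omega(y')-O(1)\leq d_\omega(z)\leq d_\omega(x')+O(1)\qquad\text{whenever }x'W\leq zW\leq y'W.
$$
By \eqref{eq:kappa} we have $\kappa(z)=\frac2k\sum_\omega d_\omega(z)+O(1)$. The first inequality in \eqref{eq:bounds} now gives $d_\omega(z)=d_\omega(y')+O(1)$ for every $\omega$. By the second inequality, all these $z$ are deep when $N$ is large.
\end{proof}

\begin{lemma}\label{lem:2c}
Suppose $[x,y]$ is deep and satisfies {\rm(L)} and {\rm(R)}. Then $[x^+,y]$ satisfies {\rm(R)} if and only if $\lambda_x+2c\leq\lambda_y$.
\end{lemma}
\begin{proof}
The ``only if'' direction is clear, since $\lambda_{x^+}=\lambda_x+c$. Suppose that $\lambda:=\lambda_x+2c\leq\lambda_y$. We first show that $W\pi^\lambda W\leq WyW$. Choose $\nu\geq\lambda$ minimal such that $\pi^\nu\in W^+$ and $W\pi^\nu W\leq WyW$. If $\alpha_i(\nu)>0$, then reflecting $\pi^\nu$ in the wall $\alpha_i=\alpha_i(\nu)-1$ shows that $W\pi^{\nu-\alpha_i^\vee}W\leq W\pi^\nu W$. So $\alpha_i(\nu)\leq0$ for every $i$ in the support of $\nu-\lambda$. Hence $\alpha_i(\nu-\lambda)\leq0$ for all $i$, and $\nu-\lambda$ is a multiple of $c$. If it were nonzero it would have full support, and $\nu$ would have level at most zero. So $\nu=\lambda$.

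By Lemma \ref{lem:coset} and (R), there are $y_1,y_2\in yW$ with $W\pi^{2c}x\leq Wy_1$ and $\pi^cx\leq y_2$. Apply the maps $z\mapsto\max(z,zs)$ to $y_1$ along a word for $y_1^{-1}y_2$. By Lemma \ref{lem:lift}, this gives $y_3\in yW$ above both $y_1$ and $y_2$. The interval $[\pi^cx,y_3]$ satisfies (L), and its elements are deep. By Lemma \ref{lem:deep} we have $\pi^cx^+\leq y_3$, which is (R) for $[x^+,y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cases (1) and (2) follow from Lemmas \ref{lem:shell} and \ref{lem:criterion}. So suppose that (L) and (R) both hold. No defect is both left and right, so $n\geq3$. By Lemma \ref{lem:push} we may assume that $[x,y]$ is deep, and then $x^+\leq y$ by Lemma \ref{lem:deep}.

We identify the faces of $(x,y)$, including the empty one, with the chains $y=z_0>\cdots>z_r=x$. Such a face has dimension $r-2$. We construct an acyclic matching on the faces. We use the fact that acyclic matchings on the fibers of a monotone map to a poset combine to an acyclic matching \cite[Theorem 11.10]{Ko}.

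Call a step $z_{i-1}>z_i$ {\it wide} if $[z_i,z_{i-1}]$ satisfies (L). By Lemma \ref{lem:deep} this means that $z_i\leq z_{i-1}^-$. Send a face to the top of its highest wide step, or to $x$ if it has no wide step. A step that contains a wide step is wide, so this map to $[x,y]$ is order-reversing. Let $\mathcal N(z)$ be the set of chains from $y$ to $z$ with no wide step. The fiber over $x$ is $\mathcal N(x)$. A face in the fiber over $z>x$ consists of a chain in $\mathcal N(z)$, followed by an arbitrary chain in $[x,z^-]$ that contains $x$. This fiber is empty unless $x\leq z^-$. If $x<z^-$, then inserting or removing $z^-$ is a perfect acyclic matching on it. If $x=z^-$, then $z=x^+$ and the fiber is a copy of $\mathcal N(x^+)$.

It remains to match $\mathcal N(z)$ for $z=x$ and $z=x^+$. Fix a reduced path to $y$. Send $F\in\mathcal N(z)$ to the lexicographically first maximal chain $M$ of $[z,y]$ that contains $F$. This map is order-preserving. By Lemmas \ref{lem:shell} and \ref{lem:criterion}, $M$ is ascending within each step of $F$, so $F$ contains every element at which $M$ has a descent. Conversely, let $F$ be a subchain of a maximal chain $M$ that contains $y$, $z$ and all the descents of $M$. Each step of $F$ then has an ascending chain. By Lemma \ref{lem:criterion} we have $F\in\mathcal N(z)$, and by Lemmas \ref{lem:greedy} and \ref{lem:shell} it is sent to $M$. So the fiber over $M$ is a Boolean lattice. It has a perfect acyclic matching unless it is a single chain, which happens exactly when $M$ is descending.

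Thus the unmatched faces come from the descending chains of $[x,y]$ and of $[x^+,y]$. The first interval has none, by (R) and Lemma \ref{lem:criterion}. By Lemmas \ref{lem:greedy}, \ref{lem:criterion} and \ref{lem:2c}, the second has none if $\lambda_x+2c\leq\lambda_y$, and exactly one otherwise. This chain, followed by $x$, has $n-1$ steps and gives a face of dimension $n-3\geq0$. In particular the empty face is matched. By the main theorem of discrete Morse theory \cite{Fo}, $(x,y)$ is homotopy equivalent to a point in case (4), and to a point with one $(n-3)$-cell attached in case (3). Finally, $\mu(x,y)$ is the reduced Euler characteristic of $(x,y)$.
\end{proof}

\end{document}
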